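\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal nonlocal Harnack constant]{The optimal Harnack constant for nonlocal equations with lower order terms and an application to eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a universal factor, how the Harnack constant of fully nonlinear nonlocal equations of order $2s$ depends on the drift and on the positive and negative parts of the zero order coefficient. The result covers all $s\in(0,1)$ and all dimensions. We also show that bounded coefficients cannot be replaced by coefficients in $L^p$, $p<\infty$. As an application, we solve the eigenvalue problem for self-similar profiles for every Isaacs operator of every order.
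\end{abstract}
\maketitle

\section{Introduction.}

Self-similar solutions of diffusion equations lead to stationary problems with both a drift and a zero order term. For instance, $t^{-\lambda}\phi(xt^{-1/2s})$ solves the fractional heat equation exactly when
\[
-(-\Delta)^s\phi+\frac1{2s}x\cdot D\phi=-\lambda\phi\quad\text{in }\R^N .
\]
When a ball of radius $R$ is rescaled to unit size, both lower order coefficients become of size $R^{2s}$. The behavior of $\phi$ at infinity is therefore tied to the growth of the Harnack constant with these coefficients. Our purpose is to find this growth.

Let $N\ge1$, $s\in(0,1)$ and $0<\gamma\le\Gamma$. Constants depending only on these four numbers are called universal. Let $\mathcal K_0$ be the set of even kernels with $\gamma\le |y|^{N+2s}K(y)\le\Gamma$, and put
\begin{equation}\label{isaacs}
L_Ku(x)=\mathrm{P.V.}\int_{\R^N}[u(x+y)-u(x)]K(y)\,dy,\qquad \I u=\inf_i\sup_jL_{K_{ij}}u,
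\end{equation}
where $K_{ij}\in\mathcal K_0$. We write $\M^+$ and $\M^-$ for the supremum and the infimum of $L_K$ over $\mathcal K_0$. Suppose that $u\ge0$ solves
\[
\I u+g(x,Du)+q(x)u=f,\qquad |g(x,p)|\le M|p|,\quad -Q\le q\le P,\quad |f|\le F,
\]
with $M,P,Q,F\ge0$. Then
\begin{align}
\M^+u+M|Du|+Pu&\ge-F,\label{sub}\\
\M^-u-M|Du|-Qu&\le F.\label{super}
\end{align}

Without lower order terms, the Harnack inequality is due to Bass and Levin \cite{BL} for linear equations and to Caffarelli and Silvestre \cite{CS} for nonlinear ones. Drifts with $s\ge1/2$ are treated in \cite{CD2}. D\'avila, Quaas and Topp \cite[Theorem 1.2]{DQT} proved the Harnack inequality for \eqref{sub}--\eqref{super} when $s>1/2$, with an unspecified dependence on $M,P,Q$. Flores Sep\'ulveda and Nornberg \cite{FN} observed that all $s$ are allowed when $M=0$. In that case they also obtained a weak Harnack inequality whose constant is linear in $\|q\|_\infty$. Linear equations with supercritical divergence free drifts are studied by energy methods in \cite{CZ}. For second order equations, Sirakov and Souplet \cite{SS} found the sharp dependence on the norms of the lower order coefficients, which is exponential.

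The nonlocal constant involves one exponent and two lengths. Put $M_*=M$ if $s=1/2$, and $M_*=0$ otherwise. Let $a\in[N-2s,N)$ be the unique number (see Lemma \ref{exponent}) such that
\begin{equation}\label{Ea}
E_a(x)=\int_{|x|}^1t^{-a-1}dt\quad\text{solves}\quad \M^-E_a=M_*|DE_a|\ \text{ in }\R^N\setminus\{0\}.
\end{equation}
If $M_*=0$, then $a=\tilde N^--2s$, where $\tilde N^-$ is the dimension like number of Felmer and Quaas \cite{FQ}. Define $r=(1+P)^{-1/2s}$ and
\[
t_-=\begin{cases}\max\{r,M^{\frac1{1-2s}}\},&s<\frac12,\\ r,&s\ge\frac12,\end{cases}
\quad
t_+=\begin{cases}(1+Q)^{-\frac1{2s}},&s\le\frac12,\\ \min\{(1+Q)^{-\frac1{2s}},M^{-\frac1{2s-1}}\},&s>\frac12.\end{cases}
\]
At scales between $t_-$ and $t_+$, the terms of order $2s$ dominate in \eqref{super}. Set
\[
\Lambda=\max\{1,t_+/t_-\},\qquad \Theta(L)=L^{-N}\Big(1+\int_1^Lt^{a-1}dt\Big),
\]
\begin{equation}\label{S}
S=(1+M)^{\frac{N-1}{2s}}+(1+P)^{\frac N{2s}}\,\Theta(\Lambda).
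\end{equation}

The next two theorems form our main result.

\begin{teo}\label{harnack}
Let $N\ge1$, $s\in(0,1)$, and let $\tilde\Omega\Subset\Omega$ be open sets. Let $u\ge0$ in $\R^N$ satisfy \eqref{sub} and \eqref{super} in $\Omega$ in the viscosity sense. Then
\[
\sup_{\tilde\Omega}u\le C\,S\,\Big((1+M+Q)\inf_{\tilde\Omega}u+F\Big),
\]
where $C$ depends only on $N,s,\gamma,\Gamma,\tilde\Omega$ and $\Omega$.
\end{teo}

\begin{teo}\label{sharp}
There is a universal $c>0$ with the following property. For all $M,P,Q\ge0$ there are Borel functions $b,q$ with $|b|\le M$ and $-Q\le q\le P$, and a smooth bounded $u\ge0$, such that $\M^-u+b\cdot Du+qu=0$ in $B_1$ and
\[
\sup_{B_{1/2}}u\ge c\,S\,(1+M+Q)\inf_{B_{1/2}}u>0 .
\]
\end{teo}

Thus the best Harnack constant $H$ of the homogeneous problem is comparable to $(1+M+Q)S$ for all values of the parameters. If we only know that $|q|\le P$, then $\Lambda=1$ and
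\[
H\asymp(1+M+P)\Big((1+M)^{\frac{N-1}{2s}}+(1+P)^{\frac N{2s}}\Big).
\]
If $M=0$ and $N\ge2$, then
\[
H\asymp(1+Q)\,(1+P)^{\frac a{2s}}\,(1+\min\{P,Q\})^{\frac{N-a}{2s}},\qquad a=\tilde N^--2s .
\]
The constants depend on $s$, and we claim no uniformity as $s\to1$.

The proof uses neither an ABP estimate nor a H\"older estimate. It rests on a dichotomy that explains the two terms in \eqref{S}. Roughly, a subsolution that is large at a point either has a peak of width $r$, or stays large along a ridge of unit length and width $(1+M)^{-1/2s}$. A peak then forces the solution to lie above a multiple of the fundamental solution between the scales $t_-$ and $t_+$.

In the second order theory the coefficients may be unbounded \cite{SS}. Here this is not possible.

\begin{teo}\label{Lp}
Let $\gamma<\Gamma$, $1\le p<\infty$ and $\eps\in(0,1)$. There is a smooth bounded $u\ge1$ with $\inf_{B_{1/2}}u\le\eps\sup_{B_{1/2}}u$ that solves both $\M^-u=f$ and $\M^-u+qu=0$ in $B_1$, where $\|f\|_{L^p(B_1)},\|q\|_{L^p(B_1)}\le\eps$. If $N\ge2$ or $s>1/2$, it also solves $\M^-u+b\cdot Du=0$ in $B_1$ with $\|b\|_{L^p(B_1)}\le\eps$.
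\end{teo}

This is the counterpart, for the Harnack inequality, of the failure of the ABP estimate in $L^p$ found by Jiang and Xu \cite{JX}. As in their work, the mechanism is oscillation at widely separated scales. We place the oscillations in the solution instead of the kernel.

We return to self-similar profiles, whose second order theory can be found in \cite{AT}. Let $w_s(x)=(1+|x|)^{-N-2s}$, $\F v=\I v+\frac1{2s}x\cdot Dv$, and
\[
\lambda_1^+=\sup\{\lambda:\ \text{there is }v>0\text{ with }\F v\le-\lambda v\text{ in }\R^N\}.
\]
In \cite[Theorem 1.3]{DQT} the decay of the eigenfunction is obtained for $\I=\M^\pm$, $s>1/2$ and $N\ge2$, assuming that the fundamental solution of $\I$ is singular. We remove these four restrictions.

\begin{teo}\label{eigen}
Let $N\ge1$, $s\in(0,1)$, and let $\I$ be as in \eqref{isaacs}. There is a viscosity solution of $\F\phi=-\lambda_1^+\phi$ in $\R^N$ with $\phi(0)=1$, and
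\[
cw_s\le\phi\le Cw_s,\qquad \delta\le\lambda_1^+\le\frac{N+2s}{2s}-\delta,
\]
for universal $c,C,\delta>0$. Every positive solution of $\F v\le-\lambda_1^+v$ is a multiple of $\phi$. If $\F v=-\lambda v$, $v>0$ and $v/w_s$ is bounded, then $\lambda=\lambda_1^+$.
\end{teo}

Some decay is needed in the last assertion, since constants are solutions with $\lambda=0$. When $\I$ is invariant under dilations, $t^{-\lambda_1^+}\phi(xt^{-1/2s})$ is a self-similar solution of $u_t=\I u$.

Section \ref{SecPre} contains the notation and some elementary estimates. Theorem \ref{harnack} is proved in Section \ref{SecHar}. Section \ref{SecBar} provides the barriers from which the examples of Theorem \ref{sharp} are assembled in Section \ref{SecSharp}. Theorems \ref{Lp} and \ref{eigen} are proved in Sections \ref{SecLp} and \ref{SecEig}.

\section{Preliminaries and notion of solution}\label{SecPre}

The letters $c,C$ denote positive universal constants, and $\asymp$ means comparability with such constants. Sub and supersolutions are understood in the viscosity sense of \cite{CS}. They belong to $L^1(w_s)$ and, unless we say otherwise, are continuous in the domain. If a $C^2$ function $\varphi$ touches one of them at $x$ from the appropriate side, the nonlocal operator can be evaluated pointwise on the sub or supersolution itself. The inequality then holds at $x$ with gradient $D\varphi(x)$; see \cite[Lemmas 3.3 and 4.3]{CS}.

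With $\delta_yv(x)=v(x+y)+v(x-y)-2v(x)$, we have $\M^+v=-\M^-(-v)$ and
\begin{equation}\label{formula}
\M^-v(x)=\frac12\int_{\R^N}\frac{\gamma(\delta_yv(x))^+-\Gamma(\delta_yv(x))^-}{|y|^{N+2s}}\,dy .
\end{equation}
We often use that $\M^-v+\M^-w\le\M^-(v+w)\le\M^-v+\M^+w$, and that
\begin{equation}\label{zero}
\frac{\M^-v(x)}\gamma=\frac{\M^+v(x)}\Gamma=\int\frac{v(z)\,dz}{|z-x|^{N+2s}}\qquad\text{if }v\ge0=v(x).
\end{equation}
Passing from $u$ to $u(x_0+t\,\cdot)$ multiplies $M$ by $t^{2s-1}$, and $P,Q,F$ by $t^{2s}$. We fix a smooth nonincreasing function $\eta$, equal to $1$ on $[0,1]$, positive on $[0,3/2)$, and zero on $[3/2,\infty)$.

For $v\ge0$ define the averages
\[
T_tv(x)=t^{-N}\int_{\R^N}v(x+y)\,w_s(y/t)\,dy .
\]
The quantity $t^NT_tv(x)$ is nondecreasing in $t$ and at most $\|v\|_{L^1}$. Splitting $L_Kv(x)$ at $|y|=\sigma$ gives
\begin{align}
\sigma^{2s}\M^+v(x)&\le C\sigma^2\|D^2\varphi\|_{L^\infty(B_\sigma(x))}+CT_\sigma v(x)-cv(x),\label{up}\\
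\sigma^{2s}\M^-v(x)&\ge-C\sigma^2\|D^2\varphi\|_{L^\infty(B_\sigma(x))}-Cv(x).\label{low}
\end{align}
Here $\varphi$ touches $v$ at $x$ within $B_\sigma(x)$, from above in \eqref{up} and from below in \eqref{low}. For smooth $v$ we take $\varphi=v$.

\begin{lema}\label{exponent}
There is a unique $a\in[N-2s,N)$ satisfying \eqref{Ea}, and $\kappa:=N-a\asymp(1+M_*)^{-1}$. For $k,L\ge1$,
\begin{equation}\label{Theta}
k^{-N}\Theta(L)\le\Theta(kL)\le\Theta(L)\le1,\qquad \Theta((1+M_*)L)\ge c\,\Theta(L).
\end{equation}
If $s<1/2$ or $a\ge1/2$, then $\Theta(L)\asymp L^{-\kappa}$.
\end{lema}

\begin{proof}
Let $\mu(a)=\M^-E_a(e_1)$. By scaling, $\M^-E_a=\mu(a)|x|^{-a-2s}$, so \eqref{Ea} means $\mu(a)=M_*$. The function $\mu$ is continuous. It is strictly increasing by \eqref{zero}, since for $a'>a$ the difference $E_{a'}-E_a$ vanishes on the unit sphere and is positive elsewhere. As $E_{N-2s}$ is $s$-harmonic away from the origin, $\mu(N-2s)\le0$.

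We have $\int_{B_{1/2}}E_a=|B_1|/(N-a)+O(1)$, while $E_a\mathbf 1_{B_{1/2}^c}$ contributes a uniformly bounded amount to $\mu(a)$. Hence
\[
\frac c{N-a}-C\le\mu(a)\le\frac C{N-a},
\]
and the first assertion follows.

The function $G(L)=L^N\Theta(L)$ is increasing, and $LG'=L^a=1+a(G-1)\le NG$. This gives the first part of \eqref{Theta}. If $s<1/2$ or $a\ge1/2$, then $a\ge c$ and $G\asymp L^a$. The second part of \eqref{Theta} then follows from $(1+M_*)^\kappa\le C$. If $a<1/2$, then $\kappa>1/2$, so $M_*\le C$ and the second part follows from the first.
\end{proof}

We shall perturb $E_a$ as follows. Let $k\ge0$ be bounded, and smooth near $t=|x|>0$. Let $\psi(z)=\int_{|z|}^Rk(\tau)\tau^{-a-1}d\tau$. Up to an additive constant, $\psi=k(t)E_a+e$, where
\[
e(z)=\int_{|z|}^t(k(\tau)-k(t))\tau^{-a-1}d\tau .
\]
Therefore
\begin{equation}\label{tangent}
\M^-e(x)\le\M^-\psi(x)-M_*|D\psi(x)|\le\M^+e(x).
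\end{equation}
Note that $e(x)=0$. Moreover $e\ge0$ if $k$ is nonincreasing and $e\le0$ if $k$ is nondecreasing, so in both cases \eqref{zero} applies to $|e|$.

\section{Harnack Inequality}\label{SecHar}

We begin with the weak Harnack inequality. The argument is that of Ros-Oton and Serra \cite{RS}, see also \cite{DQT,FN}. We only keep track of the coefficients.

\begin{lema}\label{weak}
If $u\ge0$ satisfies \eqref{super} in $B_{2t}(x_0)$, then
\[
T_tu(x_0)\le C(1+Mt^{2s-1}+Qt^{2s})\inf_{B_t(x_0)}u+Ct^{2s}F .
\]
\end{lema}

\begin{proof}
We may take $x_0=0$ and $t=1$. Let $m$ be the largest number with $u\ge m\eta(|\cdot|)$. Then $m\le\inf_{B_1}u$, and there is a contact point $z\in\bar B_{3/2}$. By \eqref{zero} applied to $u-m\eta$,
\[
cT_1u(0)-Cm\le\M^-u(z)\le F+CMm+Qm.\qedhere
\]
\end{proof}

The next lemma is the dichotomy between ridges and peaks.

\begin{lema}\label{dichotomy}
Let $0<r\le1$, and let $u\ge0$ satisfy $\M^+u+M|Du|+r^{-2s}u\ge0$ in $B_1$. Then
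\[
\sup_{B_{1/2}}u\le C(1+M)^{\frac{N-1}{2s}}T_1u(0)+C\sup_{B_{3/4}}T_ru .
\]
\end{lema}

\begin{proof}
Let $\beta=N+\frac{N-1}{2s}$. We claim that there is a universal $\eps>0$ such that no $v$ satisfying the hypotheses of the lemma can have
\begin{equation}\label{small}
v(0)=1,\quad \sup_{B_1}v\le2^\beta,\quad (1+M)^{\frac{N-1}{2s}}T_1v(0)\le\eps,\quad\sup_{B_1}T_rv\le\eps .
\end{equation}
Suppose that \eqref{small} holds. As in \cite{Si}, we evaluate the equation at a single contact point. Our test function increases only near those spheres on which $v$ has little mass.

\medskip\noindent
\textsl{1.- The test function.} Let $\theta\in(0,1/8)$ be a universal constant to be chosen, and $\ell=\theta(1+M)^{-1/2s}$. Put $U(t)=\int_{\partial B_t}v$ for $0<t<1$, and $U=0$ elsewhere. By \eqref{small}, $\int U\le C\eps\theta^{1-N}\ell^{N-1}$. Consider the closed set
\[
\Sigma=\Big\{t\in[\tfrac14,\tfrac12]:\ \int_{t-\rho}^{t+\rho}U\le\theta\ell^{N-1}\rho\ \text{ for all }\rho>0\Big\}.
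\]
The Hardy--Littlewood maximal inequality gives $|[\frac14,\frac12]\setminus\Sigma|\le C\eps\theta^{-N}$. We take $\eps=\theta^{N+1}$, so that $|\Sigma|\ge1/8$ for small $\theta$.

Let $j_\ell\ge0$ be a standard mollifier supported in $[-\ell,\ell]$, and
\[
\varphi(x)=2^{\beta+3}\int_0^{|x|}(\mathbf 1_\Sigma*j_\ell)(t)\,dt .
\]
Then $\varphi=0$ in $B_{1/8}$, $\varphi\ge2^\beta$ outside $B_{5/8}$, $|D\varphi|\le C$ and $|D^2\varphi|\le C/\ell$. Hence $v-\varphi$ attains its maximum over $B_1$ at some $\bar x\in B_{5/8}$, and $v(\bar x)\ge1$.

\medskip\noindent
\textsl{2.- The scale at the contact point.} Let $d=\operatorname{dist}(|\bar x|,\Sigma)$ and
\[
\sigma=\min\{\theta r,\max\{\ell,d/2\}\}\le\theta .
\]
If $\sigma>\ell$, then $\ell<\sigma\le d/2$, and $\varphi$ is constant in $B_\sigma(\bar x)$. If $\sigma\le\ell$, we use the bounds on $D\varphi$ and $D^2\varphi$. In both cases
\[
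\sigma^2\|D^2\varphi\|_{L^\infty(B_\sigma(\bar x))}\le C\theta,\qquad \sigma^{2s}\big(M|D\varphi(\bar x)|+r^{-2s}v(\bar x)\big)\le C\theta^{2s}.
\]

We also have $T_\sigma v(\bar x)\le C\theta$. Indeed, if $\sigma=\theta r$, then $T_\sigma v(\bar x)\le\theta^{-N}T_rv(\bar x)\le\theta$. Otherwise $\sigma\ge\ell$ and $d\le2\sigma$. For $\sigma\le\rho\le1/4$, the ball $B_\rho(\bar x)$ then lies in $B_1\cap\{||z|-t|<3\rho\}$ for some $t\in\Sigma$, so
\[
\int_{B_\rho(\bar x)}v\le3\theta\ell^{N-1}\rho\le3\theta\rho^N .
\]
Summing over dyadic annuli, $B_{1/4}(\bar x)$ contributes at most $C\theta$ to $T_\sigma v(\bar x)$. Its complement contributes at most $CT_1v(0)\le C\theta$.

The equation at $\bar x$ and \eqref{up} now give $0\le C\theta+C\theta^{2s}-c$. This is false for small $\theta$, and the claim is proved.

\medskip\noindent
\textsl{3.- Conclusion.} We use the usual point selection, as in \cite[Section 10]{CS}. Let $x_0$ maximize $(\frac34-|x|)^\beta u(x)$ over $\bar B_{3/4}$; we may assume that the maximum is positive. Put $\tau=\frac12(\frac34-|x_0|)$ and $v=u(x_0+\tau\,\cdot)/u(x_0)$. Then $v(0)=1$, $v\le2^\beta$ in $B_1$, and $v$ satisfies the hypotheses with $M/\tau$ in place of $M$. Moreover
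\[
u(x_0)T_tv(x)\le\tau^{-N}T_tu(x_0+\tau x)\quad\text{for all }t>0 .
\]
The claim yields
\[
\eps\,\tau^\beta u(x_0)\le(1+M)^{\frac{N-1}{2s}}T_1u(x_0)+\sup_{B_{3/4}}T_ru .
\]
Since $T_1u(x_0)\le CT_1u(0)$ and $\sup_{B_{1/2}}u\le C\tau^\beta u(x_0)$, the lemma follows.
\end{proof}

The trivial bound $T_ru\le r^{-N}T_1u$ already gives Theorem \ref{harnack} with $1$ in place of $\Theta(\Lambda)$. The remaining factor comes from the supersolution inequality.

\begin{lema}\label{growth}
Let $u\ge0$ satisfy $\M^-u-M|Du|-(1+Q)u\le0$ in $B_1$, and let $r,\Lambda$ be as in the Introduction. Then
\[
T_ru(x_0)\le Cr^{-N}\Theta(\Lambda)\,T_1u(0)\quad\text{for all }x_0\in B_{3/4}.
\]
\end{lema}

\begin{proof}
Let $m(t)=t^NT_tu(x_0)$, which is nondecreasing. Let $A\ge8$ be a universal constant to be chosen. If $\Lambda\le4A^2$, the result follows from $m(r)\le m(1)$. Otherwise put $L=\Lambda/A^2>4$. By \eqref{Theta}, it suffices to prove $m(At_-)\le C\Theta(L)m(t_+/A)$.

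We translate $x_0$ to the origin, take $At_-$ as the unit of length, and normalize $m(1)=T_1u(0)=1$. We must show that $m(L)\ge c/\Theta(L)$. Let $\nu=\min\{s,|2s-1|\}$ if $s\ne1/2$, and $\nu=1/2$ if $s=1/2$. Put $h(t)=t^{-\nu}+(t/L)^\nu$. Now $\M^-u\le\tilde M|Du|+\tilde Qu$ in $B_{2L}$, where by the definition of $t_\pm$
\begin{equation}\label{coef}
\tilde QL^{2s}\le A^{-\nu},\qquad 0\le(\tilde M-M_*)t^{2s-1}\le A^{-\nu}h(t)\quad\text{for }1\le t\le L .
\end{equation}
By Lemmas \ref{weak} and \ref{exponent}, $u>0$ in $B_{2L}$ and $u\ge c\kappa$ in $\bar B_1$.

\medskip\noindent
\textsl{1.- A subsolution.} Let
\[
k(t)=\big(1+(1+t)^{-\nu}\big)\big(1-(t/L)^\nu\big)^+,\qquad\psi(x)=\int_{|x|}^Lk(\tau)\tau^{-a-1}d\tau .
\]
The function $k$ is nonincreasing, $k\le2$, and $k\ge c$ on $(0,L/2]$. Also $k(t/2)-k(t)\ge ch(t)$ on $[1,L]$. For $1\le t=|x|<L$, the function $e\ge0$ in \eqref{tangent} is thus at least $ch(t)t^{-a}$ in $B_{t/4}$. Hence
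\[
\M^-\psi(x)\ge M_*|D\psi(x)|+ch(t)t^{-a-2s}.
\]
We have $|D\psi(x)|\le2t^{-a-1}$. Since $a\ge\nu-2s$, we also have $\psi(x)\le Ct^{-a}(L/t)^{2s-\nu}$. By \eqref{coef}, we can fix $A$ so that
\begin{equation}\label{psisub}
\M^-\psi\ge\tilde M|D\psi|+\tilde Q\psi\quad\text{in }B_L\setminus B_1 .
\end{equation}

\medskip\noindent
\textsl{2.- Comparison.} Let $\psi_0=\psi(e_1/2)$ and $\bar\psi=\min\{\psi,\psi_0\}$. Direct integration gives $c\le\psi_0\le CL^\kappa\Theta(L)$ and
\[
\int(\psi-\bar\psi)\le\frac C\kappa,\qquad\int\bar\psi\ge\frac c\kappa\big((L/2)^\kappa-1\big).
\]
Let $\alpha=\min_{B_L}u/\bar\psi$, attained at $x$. Suppose that $\alpha\psi_0\le\eps\kappa$, with $\eps$ small. Then $|x|>1$, so $\alpha\psi$ is a test function for $u$ at $x$, and \eqref{psisub} gives $\M^-u(x)\le\alpha\M^-\psi(x)$. On the other hand, write $u=\alpha\psi+(u-\alpha\bar\psi)-\alpha(\psi-\bar\psi)$. By \eqref{zero},
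\begin{align*}
\M^-u(x)-\alpha\M^-\psi(x)&\ge|x|^{-N-2s}\big(cT_1(u-\alpha\bar\psi)(0)-C\alpha/\kappa\big)\\
&\ge|x|^{-N-2s}(c-C\eps).
\end{align*}
This is a contradiction for a small universal $\eps$. Therefore $\alpha\ge c\kappa/\psi_0$, and
\[
m(L)\ge c\int_{B_L}u\ge\frac c{\psi_0}\big((L/2)^\kappa-1\big).
\]
We also have $m(L)\ge1\ge c/\psi_0$. Together these give $m(L)\ge cL^\kappa/\psi_0\ge c/\Theta(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Suppose first that $\Omega=B_1$. The function $u+F$ satisfies the hypotheses of Lemmas \ref{dichotomy} and \ref{growth}, with $r=(1+P)^{-1/2s}$. These lemmas and Lemma \ref{weak} give
\[
\sup_{B_{1/2}}u\le CS\big(T_1u(0)+F\big),\qquad T_1u(0)\le C\Big((1+M+Q)\inf_{B_{1/2}}u+F\Big).
\]
In general, let $R=\min\{1,\operatorname{dist}(\tilde\Omega,\Omega^c)\}$ and $x_1,x_2\in\tilde\Omega$. We apply the first inequality to $u(x_1+R\,\cdot)$ and the second to $u(x_2+R\,\cdot)$. The rescaling preserves $M_*$ and $a$. It changes $t_\pm$, and hence $S$, by factors bounded in terms of $R$. Finally, $T_Ru(x_1)\le(1+|x_1-x_2|/R)^{N+2s}T_Ru(x_2)$.
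\end{proof}

\section{Barriers}\label{SecBar}

We construct peaks and ridges at the same time. Let $n\in\{N-1,N\}$ with $n\ge1$, and let $x'$ denote the last $n$ coordinates of $x$. If $n=N$, put $\zeta=1$ and $\mathcal O=\R^N$. If $n=N-1$, put $\zeta=2+\sin x_1$ and $\mathcal O=B_1$. Assume that $M+Q>0$, and define
\[
\omega(t)=Mt^{2s-1}+(M+Q)t^{2s},\qquad I(\tau)=\int_\tau^\infty\frac{dt}{t\,\omega(t)} .
\]

\subsection{Tails.} For $0<\tau\le1$, let
\[
V_\tau(x)=\frac1{\varrho^n\omega(\varrho)},\qquad\varrho=(\tau^2+|x'|^2)^{1/2}.
\]

\begin{lema}\label{tail}
The function $V_\tau$ is decreasing in $|x'|$. In $\mathcal O$ it satisfies
\[
\M^-(\zeta V_\tau)\ge-C\tau^{-2s}\zeta V_\tau,\qquad\M^+(\zeta V_\tau)\le CI(\tau)\varrho^{-n-2s}.
\]
Moreover, $M|DV_\tau|+QV_\tau\ge c\varrho^{-n-2s}$ for $\tau\le|x'|\le1$.
\end{lema}

\begin{proof}
The function $f(t)=t^n\omega(t)$ satisfies $2s\le tf'/f\le n+2s$ and $t^2|f''|\le Cf$. So $V_\tau$ is decreasing, and $|DV_\tau|\ge cV_\tau/\varrho$ for $|x'|\ge\tau$. Since $M/\varrho+Q\ge c\varrho^{-2s}\omega(\varrho)$ for $\varrho\le2$, the last assertion follows.

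Let $x\in\mathcal O$ and $\sigma=\varrho(x)/2$. The bounds on $f$ give $\sigma^2|D^2(\zeta V_\tau)|\le CV_\tau(x)$ in $B_\sigma(x)$. Since $1/\omega(t)\le CI(t)$, we have
\[
V_\tau(x)\le CI(\tau)\sigma^{-n},\qquad\int_{\R^n}V_\tau\,dx'\le CI(\tau).
\]
It follows that $T_\sigma(\zeta V_\tau)(x)\le CI(\tau)\sigma^{-n}$; when $n=N-1$, integrate first in $y_1$. Now apply \eqref{up} and \eqref{low}.
\end{proof}

\subsection{Peaks and ridges.}

\begin{lema}\label{profile}
There are universal $A,C_1$ and $\eps_0\in(0,1/4)$ such that, if $\ell\le\eps_0$ and $I(\ell)\le\eps_0$, the function
\[
W=\zeta\,\big(\ell^{-n}\eta(|x'|/\ell)+AV_\ell\big)
\]
satisfies $\M^+W\le M|DW|+QW$ in $B_1$, and
\[
\M^-W\ge-C_1\ell^{-2s}W,\qquad\M^+W\le C(\ell+|x'|)^{-n-2s}\qquad\text{in }\mathcal O .
\]
Moreover, $W(0)\ge\ell^{-n}$, and $W\le C(M+Q)^{-1}|x'|^{-n-2s}$ for $|x'|\ge1/2$.
\end{lema}

\begin{proof}
Let $Y=\zeta\ell^{-n}\eta(|x'|/\ell)$ and $\varrho=(\ell^2+|x'|^2)^{1/2}$. Estimate \eqref{up} with $\sigma=\varrho/2$ gives $\M^+Y\le C\varrho^{-n-2s}$ in $\mathcal O$. For $|x'|\le\ell$, we write $\zeta\eta=\zeta-\zeta(1-\eta)$ and use \eqref{zero} to get $\M^+Y\le\ell^{-n}(C-c\ell^{-2s})$.

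We also have $\M^-Y\ge-C\ell^{-2s}Y$. To see this, let $y(z)=\zeta(\ell z)\eta(|z'|)$. Then $\M^-y$ is bounded and Lipschitz, uniformly in $\ell\le1$. By \eqref{zero}, it is nonnegative for $|z'|\ge3/2$ and at least $c$ for $|z'|=3/2$. So it is nonnegative for $|z'|\ge3/2-c'$, with $c'>0$ universal. On the remaining set, $y\ge c$.

Both summands of $W$ are nonincreasing in $|x'|$. By Lemma \ref{tail},
\[
M|DW|+QW\ge cA\varrho^{-n-2s}\quad\text{for }\ell\le|x'|\le1,
\]
while $\M^+W\le\M^+Y+CA\eps_0\varrho^{-n-2s}$ in $\mathcal O$. Choose $A$ large and then $\eps_0$ small. Then $\M^+W\le0$ at the points of $B_1$ with $|x'|\le\ell$, and $\M^+W\le M|DW|+QW$ in the rest of $B_1$. The other assertions follow from the estimates on $Y$, Lemma \ref{tail} and the definition of $W$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{SecSharp}

Call a smooth bounded function $u\ge0$ admissible if it is positive in $B_1$ and
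\[
-M|Du|-Pu\le\M^-u\le M|Du|+Qu\quad\text{in }B_1 .
\]
Such a function solves an equation of the required form. Indeed, where $\M^-u>0$, write $\M^-u=\vartheta(M|Du|+Qu)$ and take $b=-\vartheta MDu/|Du|$ and $q=-\vartheta Q$, with $b=0$ if $Du=0$. The other points are treated in the same way.

Let $H$ be the supremum of $\sup_{B_{1/2}}u/\inf_{B_{1/2}}u$ over all admissible $u$. Constants show that $H\ge1$. We must prove that $H\ge c(1+M+Q)S$.

\medskip\noindent
\textsl{1.- The bound $H\ge c(1+M+Q)$.} Fix a smooth bounded nondecreasing function $u_0(x_1)$ with $u_0=0$ for $x_1\le0$, $u_0(1/4)=1$, and $\M^-u_0\ge1$ in $B_1$. The last condition is achieved by making $u_0$ large for $x_1\ge3$. Let $A=2+2\sup_{B_1}\M^-u_0$. For large $M+Q$, the function
\[
u=u_0+\frac A{M+Q}(2+\sin x_1)
\]
satisfies $0\le\M^-u\le A/2\le M|Du|+Qu$ in $B_1$. Also $u(e_1/4)/u(0)\ge c(M+Q)$.

\medskip\noindent
\textsl{2.- Ridges.} We prove that $H\ge c(1+M+Q)(1+M)^{\frac{N-1}{2s}}$. By Step 1 we may assume that $N\ge2$ and that $M$ is large. Let $\ell=(6C_1/M)^{1/2s}$. Then
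\[
I(\ell)\le C\ell^{2s}\Big(1+\int_\ell^1t^{-2s}dt\Big)\to0\quad\text{as }M\to\infty,
\]
so Lemma \ref{profile} applies with $n=N-1$. In $B_1$ we have $\partial_1W\ge W/6$, and hence $\M^-W\ge-M|DW|$. Thus $W$ is admissible, and $H\ge c(M+Q)\ell^{1-N}$.

\medskip\noindent
\textsl{3.- Peaks: reduction.} For every $\ell\in[r,\eps_0]$ we shall find a smooth bounded $u\ge0$, positive in $B_1$, such that
\begin{gather}
-C_2\ell^{-2s}u\le\M^-u\le M|Du|+Qu\quad\text{in }B_1,\label{goal1}\\
u(0)\ge c(1+M+Q)\ell^{-N}\Theta(\Lambda)\,u(e_1/2),\label{goal2}
\end{gather}
with $C_2\ge1$ universal. This will finish the proof. For large $P$ we take $\ell=(C_2/P)^{1/2s}$, and for bounded $P$ the second term of $S$ is covered by Step 1.

From now on $n=N$. Let $A_3$ be a large universal constant, to be chosen last, and
\[
J=\{t\in[\ell,1]:\ Qt^{2s}\le A_3(1+M_*),\ \ (M-M_*)t^{2s-1}\le A_3\}.
\]
Suppose that $J$ is empty. Then $M+Q>A_3$, so $I(1)\le C/A_3$. The set where either of the two inequalities fails contributes at most $C/A_3$ to $I(\ell)$. Hence $I(\ell)\le\eps_0$, and the function $W$ of Lemma \ref{profile} satisfies \eqref{goal1} and \eqref{goal2}.

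We may therefore assume that $J=[t_0,t_1]$. Put
\[
L=t_1/t_0,\qquad\rho=t_0/4,\qquad m=t_1^\kappa/\kappa .
\]
Note that $\omega(t_1)\le CA_3/\kappa$. If $t_1<1$, then one of the conditions defining $J$, with a positive power of $t$, is an equality at $t_1$. Consequently
\begin{equation}\label{active}
I(t_1)\le C\kappa/A_3\quad\text{and}\quad M+Q\ge1\qquad\text{if }t_1<1 .
\end{equation}

\medskip\noindent
\textsl{4.- The three pieces.} In this step and the next, $c$ and $C$ do not depend on $A_3$, nor on the constant $A_2$ introduced below. We take
\[
u=X+\eps\kappa^{-1}\rho^\kappa Z+V,
\]
where $X,Z,V$ are nonnegative, radial and nonincreasing.

To define $X$, let $\Psi(x)=\int_{|x|}^{t_1}(1-\eta(2t/\rho))t^{-a-1}dt$. For $|x|\ge\rho$, the function $e\le0$ in \eqref{tangent} satisfies $\int_{B_{\rho/2}}|e|\ge c\rho^\kappa/\kappa$. Therefore
\begin{equation}\label{Psi}
\M^-\Psi\le M_*|D\Psi|-c\kappa^{-1}\rho^\kappa|x|^{-N-2s}\mathbf 1_{\{|x|\ge\rho\}}\quad\text{in }\R^N .
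\end{equation}
Set $X=(\Psi+A_1t_1^{-a})\,\eta(|x|/2t_1)$. Outside $B_{t_1}$ we have $\Psi=t_1^{-a}E_a(\cdot/t_1)$, and $|E_a|\le|E_{N-2s}|$ outside $B_1$. So \eqref{zero} gives $\M^-X\le\M^-\Psi+(C-cA_1)t_1^{-a-2s}$ in $B_{t_1}$. Fix $A_1\ge1$ so large that $\Psi+A_1t_1^{-a}\ge0$ in $B_{3t_1}$ and
\begin{equation}\label{X1}
\M^-X\le\M^-\Psi-t_1^{-a-2s}\quad\text{in }B_{t_1}.
\end{equation}
The function $X$ is supported in $\bar B_{3t_1}$, with $\int X\le Cm$ and $|D^2X|\le C(\rho+|x|)^{-a-2}$. By \eqref{up} with $\sigma=|x|/2$,
\begin{equation}\label{X2}
\M^+X\le Cm|x|^{-N-2s}\quad\text{for }|x|\ge t_1 .
\end{equation}

The function $Z$ will satisfy
\begin{equation}\label{Z}
\begin{gathered}
Z(0)\ge c\ell^{-N},\qquad\M^+Z\le(M-M_*)|DZ|\ \text{ in }B_\rho,\\
\M^-Z\ge-C\ell^{-2s}Z,\qquad\M^+Z\le C|x|^{-N-2s}\ \text{ in }\R^N .
\end{gathered}
\end{equation}
If $\ell\ge\eps_0\rho$, then $\ell\asymp\rho$, and we take $Z=\rho^{-N}\eta(|x|/\rho)$. This function is maximal on $B_\rho$, and the other estimates are those of $Y$ in Lemma \ref{profile}. If $\ell<\eps_0\rho$, then $t_0>\ell$, which forces $s<1/2$ and $M\rho^{2s-1}\ge A_3$. We then take $Z=\rho^{-N}W(\cdot/\rho)$, where $W$ is given by Lemma \ref{profile} with $(A_3,0,\ell/\rho)$ in place of $(M,Q,\ell)$. The lemma applies because the corresponding integral $I$ is at most $C/A_3$.

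Finally, let $V=A_2mV_{t_1}$ if $t_1<1$, and $V=0$ if $t_1=1$. By Lemma \ref{tail} and \eqref{active}, if $A_3\ge CA_2$, then
\begin{equation}\label{V}
\M^+V\le t_1^\kappa(t_1+|x|)^{-N-2s}\le t_1^{-a-2s}.
\end{equation}

\medskip\noindent
\textsl{5.- The upper bound in \eqref{goal1}.} Fix $\eps$ so small that, outside $B_\rho$, the negative term in \eqref{Psi} absorbs $\eps\kappa^{-1}\rho^\kappa\M^+Z$. Then \eqref{Psi}, \eqref{X1}, \eqref{Z} and \eqref{V} give $\M^-u\le M|Du|$ in $B_{t_1}$. For $t_1\le|x|<1$, \eqref{X2}--\eqref{V} and Lemma \ref{tail} give
\[
\M^+u\le Cm|x|^{-N-2s},\qquad M|Du|+Qu\ge cA_2m|x|^{-N-2s}.
\]
We fix $A_2$ large, and then $A_3$. From here on, $c$ and $C$ may depend on both.

\medskip\noindent
\textsl{6.- The lower bound in \eqref{goal1}.} By \eqref{Z} and Lemma \ref{tail}, it suffices to show that $\M^-X\ge-C\ell^{-2s}u$ in $B_1$. Outside $B_{3t_1}$ we have $\M^-X\ge0$. Inside, \eqref{low} with $\sigma=(\rho+|x|)/2$ gives
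\[
\M^-X\ge-C\rho^{-2s}\big(X+(\rho+|x|)^{-a}\big).
\]
Since $\rho\ge\ell/4$, it remains to check that $u\ge c(\rho+|x|)^{-a}$ in $B_{3t_1}\cap B_1$. For $|x|\le t_1/2$ this bound holds for $\Psi$. For $t_1/2\le|x|\le t_1$ it holds for the term $A_1t_1^{-a}$. For $t_1\le|x|\le3t_1$ and $t_1<1$ it holds for $V$, because $\omega(t_1)\le C/\kappa$.

\medskip\noindent
\textsl{7.- Proof of \eqref{goal2}.} The first two pieces give
\[
u(0)\ge t_1^{-a}L^N\Theta(L)+c\,m\,\ell^{-N}L^{-\kappa}.
\]
If $s<1/2$ or $a\ge1/2$, the second term is at least $cm\ell^{-N}\Theta(L)$ by Lemma \ref{exponent}. Otherwise $t_0=\ell$ and $\kappa>1/2$, and the first term has this lower bound.

At $e_1/2$, the first two pieces are at most $Ct_1^{\kappa+2s}$. Indeed, $X$ vanishes there unless $t_1\ge1/6$, in which case it is at most $C$. The function $Z$ either vanishes there, or else $s<1/2$, $\kappa\ge c$ and $Z(e_1/2)\le C\rho^{2s}$. Moreover,
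\[
(1+M+Q)t_1^{2s}\le1+\omega(t_1)\le C/\kappa,
\]
and $V(e_1/2)\le Cm/(1+M+Q)$ by \eqref{active}. Hence $u(e_1/2)\le Cm/(1+M+Q)$.

Finally, $t_0\ge ct_-$ and $t_1\le C(1+M_*)t_+$. So $L\le C(1+M_*)\Lambda$, and $\Theta(L)\ge c\,\Theta(\Lambda)$ by \eqref{Theta}. This proves \eqref{goal2} and the theorem. \qed

\section{Proof of Theorem \ref{Lp}}\label{SecLp}

By \eqref{formula}, $\M^-(\cos x_N)=\Phi(x_N)$, where $\Phi$ is a positive multiple of $\gamma\cos^--\Gamma\cos^+$. Since $\gamma<\Gamma$, the mean of $\Phi$ is a negative number $-\beta$. We claim that, for $v\in C^2_b(\R^N)$ and $0\le A\in C_c^\infty(\R^N)$,
\begin{equation}\label{osc}
\M^-\big(v+\xi^{-2s}A\cos(\xi x_N)\big)=\M^-v+A\,\Phi(\xi x_N)+o(1)
\end{equation}
uniformly as $\xi\to\infty$.

Indeed, the numerator in \eqref{formula} is a Lipschitz function of the second difference. Freezing $A$ at $x$ changes the second difference by $O(\xi^{-2s}\min\{\xi|y|^2,|y|,1\})$, whose integral against $|y|^{-N-2s}$ tends to zero. On $|y|<\xi^{-1/2}$, dropping $v$ costs $O(\xi^{s-1})$. On $|y|>\xi^{-1/2}$, dropping the oscillating term costs $O(\xi^{-s})$. The same errors arise on extending the two remaining integrals to $\R^N$, and \eqref{osc} follows.

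Fix a smooth function $u_0(x_1)\ge2$, bounded together with its derivatives, such that
\[
u_0'\ge2\ \text{ on }[-1,1],\qquad u_0(1/4)\ge4u_0(0)/\eps,\qquad\M^-u_0\ge1\ \text{ in }\bar B_1 .
\]
As before, the last condition is obtained by enlarging $u_0$ far from $B_1$. Given an integer $n$, choose $0\le A\in C_c^\infty$ with $|\beta A-\M^-u_0|\le1/n$ in $B_1$. For $k=1,\dots,n$ put
\[
u_k=u_{k-1}+n^{-1}\xi_k^{-2s}A\cos(\xi_kx_N),\qquad h_k=\Phi(\xi_kx_N)+\beta .
\]
We choose the $\xi_k$ successively, so large that the error in \eqref{osc} is at most $n^{-2}$, that $|u_k-u_{k-1}|\le1/n$, and that $|\int_{B_1}h_jh_k|\le1/n$ for $j<k$. The last condition can be met because $\Phi+\beta$ has mean zero. If $N\ge2$ or $s>1/2$, we can also require $|\partial_1(u_k-u_{k-1})|\le1/n$.

Let $u=u_n$. Then $u\ge1$ and $u(0)\le\eps u(e_1/4)$. In $B_1$,
\[
f:=\M^-u=\frac An\sum_{k=1}^nh_k+O(1/n).
\]
So $f$ is bounded in $B_1$ independently of $n$, and $\|f\|_{L^2(B_1)}^2=O(1/n)$. Hence $\|f\|_{L^p(B_1)}\le\eps$ for large $n$. We take $q=-f/u$. If $N\ge2$ or $s>1/2$, then $\partial_1u\ge1$ in $B_1$, and we take $b=-(f/\partial_1u)e_1$. \qed

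\section{Proof of Theorem \ref{eigen}}\label{SecEig}

Write $\F^\pm=\M^\pm+\frac1{2s}x\cdot D$ and $\beta_0=N+2s$. We use two standard tools.

The first is comparison. Let $u$ be upper and $v$ lower semicontinuous, with $\F u+\lambda u\ge f_1$ and $\F v+\lambda v\le f_2$ for continuous $f_1,f_2$. Then
\begin{equation}\label{diff}
\F^-(v-u)+\lambda(v-u)\le f_2-f_1 .
\end{equation}
This follows by doubling variables, see \cite{BI} and \cite[Section 5]{CS}. The operator $\I$ is translation invariant, and the penalization $|x-y|^2/\eps$ contributes only $O(|x-y|^2/\eps)\to0$ through the drift. Since $\F^+\log(1+|x|^2)\le C$, \eqref{diff} gives the comparison principle for bounded sub and supersolutions of $\mu u-\F u=f$ in $\R^N$, for any $\mu>0$. By Perron's method, this equation has a unique bounded continuous solution when $f$ is bounded and continuous.

The second tool is the parabolic H\"older estimate \cite{CD1,ScS}, valid for all $s\in(0,1)$. If $U$ is bounded and satisfies $U_t-\M^+U\le C_0$ and $U_t-\M^-U\ge-C_0$ in a cylinder, then a H\"older norm of $U$ in each interior cylinder is controlled by $\|U\|_\infty+C_0$. For $U(x,t)=v(xt^{-1/2s})$ we have $U_t-\M^\pm U=-t^{-1}\F^\pm v$. So solutions of $\F v=f$, with $v$ and $f$ uniformly bounded, are locally equicontinuous.

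\medskip\noindent
\textsl{1.- Lower bound for supersolutions.} Let $v\ge0$ satisfy $\F^-v+\lambda v\le0$ in $\R^N$. We apply Lemma \ref{weak} in $B_{2t}$, with $t=1+|x|$, $M=t/s$ and $Q=|\lambda|$. Since $T_tv(0)\ge t^{-N}T_1v(0)$, we obtain
\begin{equation}\label{decay}
v(x)\ge\frac c{1+|\lambda|}\,T_1v(0)\,w_s(x).
\end{equation}

\medskip\noindent
\textsl{2.- Upper bound for $\lambda_1^+$.} We use power barriers, as in \cite{BV,DQT}. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\psi_\beta=\langle x\rangle^{-\beta}$. Then $x\cdot D\psi_\beta=-\beta(1-\langle x\rangle^{-2})\psi_\beta$, and
\begin{align*}
\M^+\psi_\beta&\le C\psi_\beta&&\text{for }N+s\le\beta\le\beta_0,\\
\M^-\psi_\beta&\ge(c-C\langle x\rangle^{-2})\psi_\beta&&\text{for }\beta_0\le\beta\le\beta_0+1 .
\end{align*}
The first inequality is \eqref{up} with $\sigma=\langle x\rangle/2$. The second is clear for bounded $x$. For large $|x|$, keeping the contribution of $B_1$ in \eqref{low} gives $\M^-\psi_\beta\ge c|x|^{-\beta_0}-C|x|^{-\beta-2s}$, which suffices.

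By scaling, there are universal $R_0,\delta>0$ such that $\psi=\psi_\beta(\cdot/R_0)$ satisfies $\F^-\psi\ge(4\delta-\frac\beta{2s})\psi$ for $\beta_0<\beta\le\beta_0+1$. Let $v>0$ and $\F v\le-\lambda v$. By \eqref{decay}, a positive multiple of $\psi$ touches $v$ from below, so $\lambda\le\frac\beta{2s}-4\delta$. Letting $\beta\to\beta_0$, we get $\lambda_1^+\le\frac{\beta_0}{2s}-4\delta$.

Next let $\chi=\psi_{\beta_0}(\cdot/R_1)$ and $\tilde\chi=\psi_{\beta'}(\cdot/R_1)$. Choose $\beta'<\beta_0$ close to $\beta_0$, then $R_1$ large, and then $R$ large, all universal. We obtain $\F^+\chi\le C\chi$ in $\R^N$ and, for all $\lambda\le\lambda_1^+$,
\begin{equation}\label{outer}
\F^+\chi+\lambda\chi\le-\delta\chi,\qquad\F^+\tilde\chi+\lambda\tilde\chi\le0\qquad\text{in }B_R^c .
\end{equation}

\medskip\noindent
\textsl{3.- Existence and decay.} Define $\bar\lambda$ like $\lambda_1^+$, using only supersolutions $v$ with $v/\chi$ bounded. Then $-C\le\bar\lambda\le\lambda_1^+$. Let $\lambda<\bar\lambda$. By \eqref{decay}, a large multiple $\bar v$ of such a supersolution, for some parameter larger than $\lambda$, satisfies $\F\bar v+\lambda\bar v\le-\chi$.

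Fix $\mu>|\lambda|$, let $u_0=0$, and solve
\[
\mu u_{k+1}-\F u_{k+1}=(\mu+\lambda)u_k+\chi .
\]
The sequence is nondecreasing and bounded by $\bar v$. By equicontinuity and stability, it converges to a solution $u_\lambda$ of $\F u_\lambda+\lambda u_\lambda=-\chi$, which is positive by \eqref{decay}.

Let $n_\lambda=\sup u_\lambda/\chi$ and $v_\lambda=u_\lambda/n_\lambda$. Since $\F u_\lambda\le-(\lambda+1/n_\lambda)u_\lambda$, we have $1/n_\lambda\le\bar\lambda-\lambda$. We claim that $\sup_{B_R}v_\lambda/\chi\ge1/2$ when $1/n_\lambda<\delta/2$. Otherwise, since $\sup v_\lambda/\chi=1$ and $\chi/\tilde\chi\to0$ at infinity, there is $t>0$ such that $\chi/2+t\tilde\chi$ touches $v_\lambda$ from above at a point of $B_R^c$. There \eqref{outer} gives $-\chi/n_\lambda\le-\delta\chi/2$, a contradiction.

As $\lambda\uparrow\bar\lambda$, a subsequence of $v_\lambda$ converges locally uniformly to a solution of $\F\phi=-\bar\lambda\phi$, with $0\le\phi\le\chi$ and $\sup_{B_R}\phi\ge c$. Theorem \ref{harnack} gives $\phi\ge c$ in $B_R$. By \eqref{decay}, $\phi\asymp w_s$, and we may normalize $\phi(0)=1$. A maximum point $x$ of $\phi$ lies in a ball of universal radius, and there
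\[
\bar\lambda\phi(x)\ge\gamma\int\frac{\phi(x)-\phi(z)}{|x-z|^{N+2s}}\,dz\ge c\,\phi(x).
\]
Hence $\bar\lambda\ge c$.

\medskip\noindent
\textsl{4.- Simplicity and uniqueness.} Let $u,v>0$, with $u/w_s$ bounded. Suppose that $\F u\ge-\lambda u$ and $\F v\le-\lambda'v$, where $\lambda'\ge\lambda$. By \eqref{decay}, $t=\inf v/u$ is positive. By \eqref{diff}, $w=v-tu\ge0$ satisfies
\[
\F^-w+\lambda w\le(\lambda-\lambda')v\le0 .
\]
If $w\not\equiv0$, then \eqref{decay} bounds $w$ below by a positive multiple of $u$, contrary to the definition of $t$. Thus $v=tu$, and the last display forces $\lambda'=\lambda$.

Taking $u=\phi$ shows that $\lambda_1^+=\bar\lambda$, and that every positive supersolution for $\lambda_1^+$ is a multiple of $\phi$. Taking $v=\phi$ gives the last assertion of the theorem, since any eigenvalue with a positive eigenfunction is at most $\lambda_1^+$. \qed

\begin{thebibliography}{99}

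\bibitem{AT} S. N. Armstrong and M. Trokhimtchouk, \emph{Long-time asymptotics for fully nonlinear homogeneous parabolic equations}, Calc. Var. Partial Differential Equations 38 (2010).

\bibitem{BI} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{BL} R. F. Bass and D. A. Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. 17 (2002).

\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. 250 (2014).

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CD1} H. Chang-Lara and G. D\'avila, \emph{Regularity for solutions of non local parabolic equations}, Calc. Var. Partial Differential Equations 49 (2014).

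\bibitem{CD2} H. Chang-Lara and G. D\'avila, \emph{H\"older estimates for non-local parabolic equations with critical drift}, J. Differential Equations 260 (2016).

\bibitem{CZ} Z.-Q. Chen and X. Zhang, \emph{Harnack inequalities for nonlocal operators with supercritical drifts and their applications}, arXiv:2511.13012.

\bibitem{DQT} G. D\'avila, A. Quaas and E. Topp, \emph{Harnack inequality and its application to nonlocal eigenvalue problems in unbounded domains}, arXiv:1909.02624, version of September 2019.

\bibitem{FQ} P. Felmer and A. Quaas, \emph{Fundamental solutions and Liouville type theorems for nonlinear integral operators}, Adv. Math. 226 (2011).

\bibitem{FN} S. Flores Sep\'ulveda and G. Nornberg, \emph{The Landis conjecture for nonlocal elliptic operators: polynomial decay}, arXiv:2501.00969.

\bibitem{JX} Y. Jiang and L. Xu, \emph{A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator}, arXiv:2610.16162.

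\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

\bibitem{ScS} R. W. Schwab and L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, Anal. PDE 9 (2016).

\bibitem{Si} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006).

\bibitem{SS} B. Sirakov and P. Souplet, \emph{The V\'azquez maximum principle and the Landis conjecture for elliptic PDE with unbounded coefficients}, Adv. Math. 387 (2021).

\end{thebibliography}

\end{document}
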